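\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newenvironment{demo}{\noindent\emph{\textbf{Proof:}}}{\hfill$\square$\bigskip}
\newenvironment{rem}{\noindent\emph{\textbf{Remark:}}}{\bigskip}
\newcommand{\Rm}{\mathbb{R}}
\newcommand{\Nm}{\mathbb{N}}
\newcommand{\Gm}{\mathfrak{G}}
\newcommand{\Mm}{\mathfrak{M}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}\par\nopagebreak\noindent}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Generic finite-dimensional reduction of Morse-Smale parabolic equations in any space dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
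\maketitle

\begin{abstract}
We consider scalar parabolic equations $u_t=\Delta u+f(x,u,\nabla u)$ on an arbitrary smooth bounded domain of $\Rm^d$. Joly and Raugel, and Brunovsk\'y and Pol\'a\v{c}ik, have found large classes of such equations whose dynamics are Morse-Smale, like those of the simplest vector fields. We show that, for an open and dense subset of all the Morse-Smale non-linearities, the equation on its attractor is indeed given by a vector field. The global attractor lies in a $C^1$ graph over finitely many Fourier modes, and its projection is a Morse-Smale attractor of a $C^1$ ordinary differential equation. We assume neither a spectral gap nor a gradient structure, and periodic orbits are allowed. The proof shows that super-exponential decay is the only obstruction to this reduction, and that it can be removed by perturbing the function $f$. The main tools are cone estimates, Whitney's extension theorem, singular nodal sets and a trace inequality which produces Floquet multipliers.
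\end{abstract}

\section{Introduction}

A recurrent theme in the qualitative theory of parabolic equations is that they behave like ordinary differential equations. Joly and Raugel \cite{JR} have proved that the scalar equation on the circle is generically Morse-Smale, as are planar vector fields. Brunovsk\'y and Pol\'a\v{c}ik \cite{BP} have obtained the same conclusion for gradient equations in any dimension. These theorems belong to a broad correspondence between parabolic equations and vector fields, which is described in \cite{JR2}.

It is natural to ask whether this correspondence is more than an analogy, that is, whether the flow on the global attractor is, in linear coordinates, the flow of a regular vector field on some $\Rm^N$. This is the problem of finite-dimensional reduction, one of the central problems on dissipative equations (see the survey \cite{Ze}). The attractor has finite fractal dimension, but this only yields coordinates with a H\"older continuous inverse. The resulting differential equation need not even have unique solutions.

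Positive answers have relied on gaps in the spectrum of the Laplacian, on its arithmetic structure in special domains, or on tools specific to one space dimension. None of these is available in a general domain of $\Rm^d$, $d\geq2$. In this paper we replace the hypothesis on the spectrum by a hypothesis on the dynamics, and we solve the problem for generic Morse-Smale equations.

\subsection{The parabolic equation in a bounded domain: earlier results}

Let $\Omega\subset\Rm^d$, $d\geq1$, be a bounded connected open set with $C^\infty$ boundary. We study
\begin{equation}\label{eq}
u_t=\Delta u+f(x,u,\nabla u)\quad\text{in }\Omega~,\qquad u=0\quad\text{on }\partial\Omega~.
\end{equation}
The phase space $X$, with norm $\|\cdot\|$, is the domain of $(-\Delta)^\alpha$ in $L^{p_0}(\Omega)$, where $p_0>d$ and $\frac12+\frac d{2p_0}<\alpha<1$. It is embedded in $C^1(\overline\Omega)$. We denote by $\Gm$ the set of functions $f\in C^2(\overline\Omega\times\Rm\times\Rm^d)$ for which there are $\varepsilon>0$, $\kappa>0$ and a continuous function $k$ with
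\begin{equation}\label{diss}
|f(x,u,\xi)|\leq k(u)(1+|\xi|^{2-\varepsilon})~,\qquad uf(x,u,0)<0\ \text{ for }|u|\geq\kappa~.
\end{equation}
We give $\Gm$ the Whitney $C^2$ topology. For $f\in\Gm$, Equation \eqref{eq} generates a semi-flow $S_f(t)$ with a compact global attractor $\Ac_f$ (see \cite{He,Po}). By backward uniqueness, $S_f(t)$ is a flow on $\Ac_f$. We identify a point of $\Ac_f$ with the complete solution through it.

A {\sl critical element} is an equilibrium or a periodic orbit. Hyperbolicity, the Morse index $i(\Gamma)$ and the manifolds $W^u(\Gamma)$, $W^s(\Gamma)$ are defined as in \cite{JR}. We denote by $\Mm$ the set of $f\in\Gm$ such that
\begin{itemize}
\item[-] there are finitely many critical elements $\Gamma_1,\dots,\Gamma_m$, all hyperbolic;
\item[-] for a suitable numbering, every other orbit in $\Ac_f$ tends to some $\Gamma_a$ as $t\to-\infty$ and to some $\Gamma_b$ with $b>a$ as $t\to+\infty$.
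\end{itemize}
The equation is {\sl Morse-Smale} if, in addition, all the connecting orbits are transverse. Both $\Mm$ and the Morse-Smale set are open, and the critical elements depend continuously on $f$. Moreover, each set $\bigcup_{l\geq i}W^u(\Gamma_l)$ is closed (see \cite{HMO,Co}).

Let $P_N$ be the $L^2$-orthogonal projection onto the first $N$ Dirichlet eigenfunctions. We identify its range with $\Rm^N$.

\begin{defi}\label{defred}
We say that $f\in\Mm$ is {\rm $C^1$-reducible} if there exist $N$, a $C^1$ map $\Phi:\Rm^N\to X$ and a $C^1$ vector field $Y$ on $\Rm^N$ with the following properties.\\
1) $P_N\Phi=\mathrm{id}$ and $\Phi(P_Nu)=u$ for all $u\in\Ac_f$. In particular, $\Ac_f$ lies in an $N$-dimensional $C^1$ submanifold, and $P_N$ is bi-Lipschitz on $\Ac_f$.\\
2) For every solution $u(t)$ in $\Ac_f$, the function $p=P_Nu$ solves $\dot p=Y(p)$. The set $P_N\Ac_f$ is asymptotically stable for this equation.\\
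3) Each $P_N\Gamma_i$ is hyperbolic for $Y$, with Morse index $i(\Gamma_i)$. A connecting orbit is transverse for \eqref{eq} if and only if its projection is transverse for $Y$.
\end{defi}

Let us describe what is known. The classical way to a reduction is the inertial manifold of Foias, Sell and Temam \cite{FST}, which requires large spectral gaps. For non-linearities $f(x,u)$, Mallet-Paret and Sell \cite{MPS} have also treated rectangles and the three-dimensional cube. In one space dimension, general non-linearities are covered by the works of Romanov \cite{Ro2}, Kostianko and Zelik \cite{KZ} and Kukavica \cite{Kuk}.

Romanov \cite{Ro1} has introduced the weaker notion of finite-dimensional dynamics on the attractor. He has shown that it is equivalent to the existence of a bi-Lipschitz projection $P_N$, and also to the Lipschitz continuity of the backward flow. Kostianko \cite{Ko} has verified it for the complex Ginzburg-Landau equation on the three-dimensional torus. We know of no published result of this kind for large non-linearities on a general domain of dimension $d\geq2$.

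In the negative direction, Eden, Kalantarov and Zelik \cite{EKZ} have constructed abstract parabolic equations which have no Lipschitz reduction. Kostianko and Zelik \cite{KZ} have done the same for systems on the circle. The mechanism is a periodic orbit which attracts other orbits of the attractor faster than any exponential. This is possible because Floquet theory may fail for parabolic equations (see \cite{Kuc}). Thus periodic orbits are exactly where the known difficulty lies.

\subsection{Main new results}

\begin{theorem}\label{thmain}{\bf Generic finite-dimensional reduction}\\
For any $d\geq1$ and any $\Omega$, the $C^1$-reducible non-linearities contain an open and dense subset of $\Mm$. In particular, they contain an open and dense subset of the Morse-Smale non-linearities.
\end{theorem}

We say that $w(t)$ {\sl decays super-exponentially} if $e^{Lt}\|w(t)\|\to0$ as $t\to+\infty$, for every $L$. We consider the following two properties.
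\begin{itemize}
\item[(N1)] If $u\neq v$ belong to $\Ac_f$, then $u(t)-v(t)$ does not decay super-exponentially.
\item[(N2)] Let $u\in\Ac_f$ and let $w\neq0$ be a complete solution of the equation linearized along $u$. If $w$ grows at most exponentially as $t\to-\infty$, then $w$ does not decay super-exponentially.
\end{itemize}
Property (N1) is clearly necessary for a Lipschitz reduction. Theorem \ref{thmain} follows at once from the next two results.

\begin{theorem}\label{thcrit}{\bf Super-exponential decay is the only obstruction}\\
If $f_0\in\Mm$ satisfies {\rm (N1)} and {\rm (N2)}, then every $f$ in a neighbourhood of $f_0$ is $C^1$-reducible.
\end{theorem}

\begin{theorem}\label{thdense}{\bf Removal of super-exponential decay}\\
The non-linearities satisfying {\rm (N1)} and {\rm (N2)} are dense in $\Mm$.
\end{theorem}

For gradient equations no perturbation is needed.

\begin{coro}\label{corgrad}
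If $f_0=f_0(x,u)\in\Gm$ has only hyperbolic equilibria, then every $f(x,u,\nabla u)$ in a neighbourhood of $f_0$ is $C^1$-reducible.
\end{coro}

By \cite{BP}, the hypothesis of Corollary \ref{corgrad} is generic among all the non-linearities $f(x,u)$.

The proof of Theorem \ref{thcrit} turns the qualitative statements (N1) and (N2) into a uniform bound on decay rates. Near each critical element it uses a gap in the Floquet spectrum, however narrow. Passing to the next critical element forces us to take a gap further down the spectrum, but this happens only finitely many times.

The proof of Theorem \ref{thdense} meets the usual constraint of genericity results for partial differential equations: the perturbation must be a function of $(x,u,\nabla u)$. We use the injectivity properties of Brunovsk\'y, Joly and Raugel \cite{BJR}, together with two further arguments. The first one shows that periodic orbits generically have infinitely many non-zero Floquet multipliers. The second one is a covering estimate, in the spirit of prevalence proofs of embedding theorems \cite{HK}. It replaces the Sard-Smale theorem, which is not suited here because strong stable foliations are not smooth.

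\medskip
\begin{rem}
The graph of $\Phi$ is not claimed to be invariant outside $\Ac_f$, so we do not construct an inertial manifold. Our proof gives no bound on $N$. It also says nothing about equations with chaotic dynamics, which lie outside $\Mm$.
\end{rem}

Section 2 contains the cone estimate and the construction of local perturbations. In Section 3 we bound the decay rates. In Section 4 we build $\Phi$ and $Y$, and we prove Theorem \ref{thcrit} and Corollary \ref{corgrad}. Section 5 is devoted to Floquet multipliers and Section 6 to the proof of Theorem \ref{thdense}. The covering estimate is proved in the appendix.

\section{Preliminaries and auxiliary results}

We write $f_n\to f$ for convergence in $C^2$ on compact sets, with constants in \eqref{diss} independent of $n$. A statement which holds for large $n$ along every such sequence holds in a Whitney neighbourhood of $f$. If $f_n\to f$, any sequence of solutions $u_n\in\Ac_{f_n}$ has a subsequence which converges in $X$, locally uniformly in time, to a solution in $\Ac_f$.

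We set $j_u=(u,\nabla u)$ and we denote by $Df$ the derivative of $f$ with respect to $(u,\xi)$. With $u,v\in\Ac_f$ we associate the linear equation
\begin{equation}\label{lin}
w_t=\Delta w+b\cdot\nabla w+cw~,\qquad (c,b)=\int_0^1Df\big(x,sj_u+(1-s)j_v\big)\,ds~,
\end{equation}
with Dirichlet conditions. The difference $u-v$ is a solution. For $u=v$, Equation \eqref{lin} is the linearization along $u$. We use the following classical properties of its evolution operator $U(t,s)$.
\begin{itemize}
\item[(L1)] For $t>s$, $U(t,s)$ maps $L^2$ into $X$ and depends continuously, in norm, on $(f,u,v)$. Locally uniformly in $f$, its norm on $X$ is at most $Ce^{C(t-s)}$, and $U(s+1,s)$ maps the unit ball of $X$ into a fixed compact set \cite{He}.
\item[(L2)] $U(t,s)$ is injective and has dense range \cite{BT}.
\item[(L3)] Let $f$ be of class $C^\infty$. If $w\neq0$ is a complete solution, then $w(\cdot,t)$ has no zero of infinite order in $\Omega$, for any $t$ \cite{AV}.
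\item[(L4)] Let $f$ be of class $C^\infty$, let $O\subset\Omega\times(t_0,t_1)$ be open and non-empty, and let $t_2>t_1$. Add to \eqref{lin} a source term $h\in C_c^\infty(O)$ and take $w(t_0)=0$. Then the resulting values $w(t_2)$ are dense in $X$. By duality, this is unique continuation for the adjoint equation.
\end{itemize}

\subsection{A monotone functional near a critical element}

Let $\Gamma$ be a critical element of $f_0$. A number $K>0$ is {\sl regular} for $\Gamma$ if no Floquet multiplier has modulus $e^{-Kp}$, where $p$ is the period. For an equilibrium, we ask that no eigenvalue have real part $-K$. The non-regular values form a discrete set. For a regular $K$ and $\gamma\in\Gamma$, let $F_\gamma$ be the finite-dimensional spectral space of the solutions which decay more slowly than $e^{-Kt}$, and let $\pi(\gamma)$ be the spectral projection onto it. We extend $\pi$ to a bounded continuous map from $X$ into $L(X)$, and we set
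$$\Lambda(u,y)=\|\pi(u)y\|-\|y-\pi(u)y\|~,\qquad \rho(u,v)=\min_{\gamma\in\Gamma}\max\big(\|u-\gamma\|,\|v-\gamma\|\big)~.$$
The function $\Lambda$ is uniformly Lipschitz in $y$. The next lemma is a form of the usual cone criterion.

\begin{lemma}\label{cone}
There exist an integer $T\geq1$ and a radius $\varepsilon>0$ such that the following holds for $f$ near $f_0$ and $u,v\in\Ac_f$. If $\rho(u(t),v(t))\leq\varepsilon$, every solution $w$ of \eqref{lin} satisfies
\begin{equation}\label{mono}
e^{KT}\Lambda\big(u(t+T),w(t+T)\big)\geq\Lambda\big(u(t),w(t)\big)+\tfrac14\|w(t)\|~.
\end{equation}
\end{lemma}

\begin{demo}
For large $T$, the linearized flow along $\Gamma$ multiplies norms by at least $2e^{-KT}$ on $F_\gamma$, and by at most $\frac12e^{-KT}$ on $\ker\pi(\gamma)$. This gives \eqref{mono} for $f=f_0$ and $u=v\in\Gamma$, with $\frac12$ instead of $\frac14$. We conclude by (L1) and the compactness of $\Gamma$.
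\end{demo}

We always take $\varepsilon$ so small that the closed $\varepsilon$-neighbourhood of $\Gamma$ meets no other critical element. Put $t_n=t_0+nT$ and $\lambda_n=e^{Kt_n}\Lambda(u(t_n),w(t_n))$. As long as $\rho\leq\varepsilon$, we have
$$\lambda_{n+1}\geq\lambda_n+\tfrac14e^{Kt_n}\|w(t_n)\|~.$$
Since $|\lambda_n|\leq Ce^{Kt_n}\|w(t_n)\|$, summing this inequality gives three consequences.
\begin{itemize}
\item[(a)] If $\lambda_n\geq0$, then $\lambda_{n+1}\geq0$ and $\|w(t_{n+1})\|\geq C^{-1}\|w(t_n)\|$.
\item[(b)] If $\rho\leq\varepsilon$ for all $t\geq t_0$ and $\lambda_n\leq0$ for all $n\geq0$, then $w(t)=O(e^{-Kt})$ as $t\to+\infty$.
\item[(c)] Assume that $\rho\leq\varepsilon$ for all $t\leq t_0$. Then $e^{Kt}w(t)\to0$ as $t\to-\infty$ if and only if $\lambda_n\geq0$ for all $n\leq0$.
\end{itemize}

\subsection{Local perturbations of the non-linearity}\label{secloc}

In this paragraph $f\in\Mm$ is of class $C^\infty$, so the solutions in $\Ac_f$ are smooth in $\Omega\times\Rm$. The first lemma is the result of \cite{BJR} on singular nodal sets, which rests on an argument of Hardt and Simon \cite{HS}. We recall the proof because we need the conclusion almost everywhere.

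\begin{lemma}\label{nodal}
Let $w(x,t,\tau)$ be a family of non-zero complete solutions of equations \eqref{lin}, where $\tau$ ranges over an open subset of $\Rm$. Assume that $w$, $b$, $c$ are smooth in $(x,t,\tau)$. Then, for almost every $(x,t)$, we have $j_w(x,t,\tau)\neq0$ for all $\tau$.
\end{lemma}

\begin{demo}
At a zero of $j_w$, the function $w$ vanishes in $x$ to a finite order $n\geq2$, by (L3). Choose an $x$-derivative $z$ of $w$, of order $n-2$, whose Hessian $H$ in $x$ is non-zero at this point. There, $z=0$, $\nabla z=0$ and $z_t=\operatorname{tr}H$. If $\operatorname{tr}H\neq0$, then $z$ and some $\partial_iz$ have independent differentials. If $\operatorname{tr}H=0$, then $H$ has rank at least $2$, and two of the functions $\partial_iz$ have independent differentials. Hence the zeros of $j_w$ lie in countably many submanifolds of dimension $d$ of the $(x,t,\tau)$-space. Their projections are null in $\Omega\times\Rm$.
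\end{demo}

The {\sl trace} of a solution $u$ is the image of the map $J_u(x,t)=(x,j_u(x,t))$. Let $\Sigma$ be the union of the traces of the critical elements, which is compact. Let $u\in\Ac_f$ be non-stationary, and count time modulo the period if $u$ is periodic. We say that $(x_0,t_0)\in\Omega\times\Rm$ is {\sl good} for $u$ if
\begin{itemize}
\item[-] $\partial_tj_u(x_0,t_0)\neq0$, and $J_u(x_0,t)\neq J_u(x_0,t_0)$ for $t\neq t_0$;
\item[-] in the case where $u$ is not periodic, $J_u(x_0,t_0)\notin\Sigma$.
\end{itemize}
The trace of $u$ approaches $\Sigma$ as $t\to\pm\infty$, so the good points form an open set. Let us apply Lemma \ref{nodal} to $u_t$ and to the differences $u(t)-v(t+\tau)$. It shows that almost every point is good. It also shows that, if $v$ lies on another orbit, then $J_u(x_0,t_0)$ is outside the trace of $v$ for almost every $(x_0,t_0)$.

\begin{lemma}\label{bump}
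Let $(x_0,t_0)$ be good for $u$ and let $B$ be a small enough open ball containing $J_u(x_0,t_0)$. Then $J_u^{-1}(B)\subset\{|t-t_0|<1\}$, and there is a neighbourhood $O$ of $(x_0,t_0)$ with the following properties.\\
1) For any $h\in C_c^\infty(O)$, there exists $g\in C_c^\infty(B)$ with $g\circ J_u=h$.\\
2) For any $\omega\in C_c^\infty(O,\Rm^{1+d})$ with $\omega\cdot\partial_tj_u=0$, there exists $g\in C_c^\infty(B)$ with $g\circ J_u=0$ and $Dg\circ J_u=\omega$.
\end{lemma}

\begin{demo}
The set $J_u^{-1}(B)$ shrinks to $(x_0,t_0)$ with $B$. By the implicit function theorem, there is a smooth function $\tau(x,y)$ on $B$ with $\tau\circ J_u=t$. Choose $O\Subset J_u^{-1}(B)$ and $\chi\in C_c^\infty(B)$ equal to $1$ near $J_u(\overline O)$. Take $g=\chi\,h(x,\tau)$ in the first case and $g=\chi\,\omega(x,\tau)\cdot(y-j_u(x,\tau))$ in the second.
\end{demo}

\section{A uniform bound on the decay rates}

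For $K>0$ and $u\in\Ac_f$, let $E_K(u)$ be the space of the values $w(0)$ of the complete solutions of the linearized equation such that $e^{Kt}w(t)\to0$ as $t\to-\infty$. A {\sl $K$-datum} is a quadruple $(f,u,v,w)$, with $u,v\in\Ac_f$, such that
\begin{itemize}
\item[-] either $u\neq v$ and $w=u-v$,
\item[-] or $u=v$ and $w$ solves the linearized equation, with $w(0)\in E_K(u)\setminus\{0\}$.
\end{itemize}
In both cases $w$ solves \eqref{lin} and $e^{Kt}w(t)\to0$ as $t\to-\infty$. The time translates of a $K$-datum are $K$-data. We set $r(t)=\|w(t-1)\|/\|w(t)\|$.

\begin{prop}\label{rate}
Let $f_0\in\Mm$ satisfy {\rm (N1)} and {\rm (N2)}. For every $K>0$, there exist $K^+>K$ and a neighbourhood of $f_0$ such that $r(t)\leq e^{K^+}$ for all $t$ and all $K$-data with $f$ in this neighbourhood.
\end{prop}

\begin{demo}
We work in a neighbourhood of $f_0$ on which the constants in \eqref{diss} are uniform, and we pass to subsequences freely.

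\step{Step 1: Singular points}
If the statement is false, there are $K$-data $(f_n,u_n,v_n,w_n)$ with $f_n\to f_0$ and $r_n(0)\to\infty$. The points $u_n(0)$ and $v_n(0)$ converge. They have the same limit, since otherwise $w_n=u_n-v_n$ and $r_n(0)$ is bounded. We call {\sl singular} the points of $\Ac_{f_0}$ obtained as such limits. By a diagonal argument, they form a closed set.

For such a sequence we have
\begin{equation}\label{star}
r_n(-s_n)\to\infty\quad\text{for every bounded sequence }s_n\geq0~.
\end{equation}
Indeed, if $r_n(-s_n)$ is bounded, then $w_n(-s_n)/\|w_n(-s_n)\|$ converges to a unit vector, by (L1). By (L2), the solution starting from this vector never vanishes. Thus $r_n(0)$ is bounded, which is absurd.

The singular set is therefore negatively invariant, and it meets some critical element. Let $j$ be the smallest index such that $\Gamma_j$ contains a singular point. From now on, $u_n(0)$ and $v_n(0)$ tend to this point and $r_n(0)\to\infty$. We write $\rho_n(t)=\rho(u_n(t),v_n(t))$, where $\rho$ refers to $\Gamma_j$.

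\step{Step 2: A situation which cannot occur}
Consider any regular value for $\Gamma_j$, with the corresponding $\Lambda$, $T$ and $\varepsilon$. We claim that there are no times $\tau_n\leq-T$ such that, for infinitely many $n$,
\begin{equation}\label{forb}
\Lambda\big(u_n(\tau_n),w_n(\tau_n)\big)\geq0\quad\text{and}\quad\rho_n\leq\varepsilon\ \text{ on }[\tau_n,0]~.
\end{equation}
Indeed, by (a) we would have $\|w_n(-s_n)\|\geq C^{-1}\|w_n(-s_n-T)\|$ for some $s_n\in[0,T)$. Then $r_n(-s_n)$ would be bounded, which contradicts \eqref{star}.

Fix a regular value $K'\geq K$, with functional $\Lambda'$ and radius $\delta$. If $\rho_n\leq\delta$ on $(-\infty,0]$ for infinitely many $n$, then (c) gives \eqref{forb}. Hence, for $0<\varepsilon\leq\delta$, the numbers
$$\sigma_n(\varepsilon)=\sup\{\sigma\mid\rho_n\leq\varepsilon\text{ on }[-\sigma,0]\}$$
are finite. They tend to infinity with $n$, since $\rho_n\to0$ locally uniformly.

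\step{Step 3: The limit at the entrance time}
Translate time by $-\sigma_n(\delta)$. The pairs $(u_n,v_n)$ converge to a pair $(u^*,v^*)$ with $\rho=\delta$ at $t=0$ and $\rho\leq\delta$ for $t\geq0$. We claim that the translates of $w_n$, normalized at $t=0$, converge to a solution $w^*$ which does not decay super-exponentially.

If $u^*\neq v^*$, then $w^*$ is a multiple of $u^*-v^*$ and (N1) applies. If $u^*=v^*$, then $u^*\in W^s(\Gamma_j)\setminus\Gamma_j$, so $u^*\in W^u(\Gamma_a)$ with $a<j$. By the choice of $j$, the closure of the negative orbit of $u^*$ is a compact set without singular points. By a diagonal argument, there is then a constant $C$ such that $\limsup_nr_n(-\sigma_n(\delta)+t)\leq C$ for every $t\leq0$. So the normalized solutions converge to a non-zero complete solution $w^*$ of the linearized equation, which grows at most exponentially as $t\to-\infty$. Now (N2) proves the claim.

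\step{Step 4: Conclusion}
Choose a regular value $K^*$ such that $e^{K^*t}w^*(t)$ is unbounded as $t\to+\infty$. Let $\Lambda^*$ be its functional and $\varepsilon<\delta$ its radius.

Assume first that $\sigma_n(\delta)-\sigma_n(\varepsilon)$ is bounded by some $t_0$. Then $\rho(u^*,v^*)\leq\varepsilon$ for $t\geq t_0$. By (b), $\Lambda^*(u^*(t),w^*(t))>0$ for some $t\geq t_0$. This gives \eqref{forb} for $\Lambda^*$, with $\tau_n=t-\sigma_n(\delta)$.

Assume next that $\sigma_n(\delta)-\sigma_n(\varepsilon)\to\infty$, and translate time by $-\sigma_n(\varepsilon)$. The limit pair satisfies $\rho\leq\delta$ at all times, so both solutions lie in $\Gamma_j$. They are distinct, since $\rho=\varepsilon$ at $t=0$. Hence $w_n=u_n-v_n$ converges to a non-zero periodic function. By (b), $\Lambda'$ is positive on it at some time $t\geq0$. This gives \eqref{forb} for $\Lambda'$ and $\delta$, with $\tau_n=t-\sigma_n(\varepsilon)$.

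Both cases contradict Step 2.
\end{demo}

\section{Construction of the reduced equation}

Let $f_0\in\Mm$ satisfy (N1) and (N2), and let $m$ be the number of its critical elements. Choose $K_0<K_1<\dots<K_m$, regular for all of them, with $K_{i+1}>K_i^+$. We fix $f\in\Mm$ so close to $f_0$ that it has $m$ critical elements, that the $K_i$ are still regular, and that Proposition \ref{rate} applies to each $K_i$. We write $\Ac=\Ac_f$ and we set
$$E(u)=E_{K_i}(u)\quad\text{for }u\in W^u(\Gamma_i)~.$$
These linear spaces are carried into one another by the linearized flow. For $\gamma\in\Gamma_i$, the space $E(\gamma)$ is the spectral space $F_\gamma$ of the value $K_i$.

\subsection{A compact bundle containing the limits of secants}

\begin{lemma}\label{bundle}
1) The set $\Ec=\{(u,y)\mid u\in\Ac,\ y\in E(u),\ \|y\|=1\}$ is compact.\\
2) The vectors $(u-v)/\|u-v\|$, for $u\neq v$ in $\Ac$, form a precompact set. If $u_n\neq v_n$ both tend to $u$, every limit point of $(u_n-v_n)/\|u_n-v_n\|$ belongs to $E(u)$.
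\end{lemma}

\begin{demo}
Precompactness follows in both cases from Proposition \ref{rate} and (L1). A limit as in 2) has a backward continuation of size $O(e^{K_0^+|t|})$, so it belongs to $E_{K_1}(u)\subset E(u)$.

It remains to show that $\Ec$ is closed. Let $(u_n,y_n)\in\Ec$ tend to $(u,y)$, with $u_n\in W^u(\Gamma_i)$. Then $u\in W^u(\Gamma_l)$ with $l\geq i$, and $y$ has a backward continuation of size $O(e^{K_i^+|t|})$. If $l>i$, this shows that $y\in E(u)$.

Suppose that $l=i$, and apply Lemma \ref{cone} to $f$, $\Gamma_i$ and $K_i$. Choose $t_0$ such that $u(t)$ is within $\varepsilon/2$ of $\Gamma_i$ for $t\leq t_0$. For large $n$, $u_n(t)$ is within $\varepsilon$ of $\Gamma_i$ for all $t\leq t_0$. Otherwise, the last points before $t_0$ at which $u_n$ is at distance $\varepsilon$ would accumulate on $W^s(\Gamma_i)\setminus\Gamma_i$. This set does not meet the closed set $\bigcup_{k\geq i}W^u(\Gamma_k)$, a contradiction. Now (c) characterizes $E_{K_i}$ by the inequalities $\lambda_k\geq0$, $k\leq0$, and these pass to the limit.
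\end{demo}

The kernels of the projections $P_N$ decrease to $\{0\}$. By Lemma \ref{bundle}, we can thus fix $N$ such that $P=P_N$ satisfies
\begin{equation}\label{bilip}
\|y\|\leq C|Py|\quad\text{for all }y\in\Ac-\Ac\text{ and all }y\in E(u),\ u\in\Ac~.
\end{equation}

\begin{lemma}\label{ext}
Let $Z$ be a Banach space and $\ell\in L(X,Z)$. There is a $C^1$ map $\Psi:\Rm^N\to Z$ such that
$$\Psi(Pu)=\ell u\quad\text{and}\quad D\Psi(Pu)Py=\ell y\qquad\text{for all }u\in\Ac,\ y\in E(u)~.$$
Moreover, $D\Psi(Pu)$ can be prescribed for $u$ in a closed subset of $\Ac$, provided that the prescribed map is continuous and satisfies the second identity.
\end{lemma}

\begin{demo}
Let $\Lc(u)$ be the set of $L\in L(\Rm^N,Z)$ such that $LP=\ell$ on $E(u)$. By \eqref{bilip}, it is a non-empty closed affine space. Let $L\in\Lc(u)$ and $u_n\to u$. Since $\Ec$ is compact, the norm of $\ell-LP$ on $E(u_n)$ tends to $0$. By \eqref{bilip} again, a correction of $L$ whose norm tends to $0$ brings it into $\Lc(u_n)$. Thus $\Lc$ is lower semi-continuous. Michael's theorem \cite{Mi} provides a continuous selection $L(u)\in\Lc(u)$ which extends the prescribed one.

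By Lemma \ref{bundle} 2) and \eqref{bilip}, we have
$$\ell u-\ell v-L(v)(Pu-Pv)=o(|Pu-Pv|)~,$$
uniformly for $u,v\in\Ac$. This is the hypothesis of Whitney's $C^1$ extension theorem \cite{Wh} on the compact set $P\Ac$. Whitney's construction is linear and applies unchanged to maps with values in a Banach space.
\end{demo}

\subsection{Proof of Theorem \ref{thcrit}}

Apply Lemma \ref{ext} with $Z=\ker P$ and $\ell=I-P$, and set $\Phi(p)=p+\Psi(p)$. This gives Property 1) of Definition \ref{defred}, as well as $D\Phi(Pu)Py=y$ for $y\in E(u)$. The vector field
$$V(p)=\Delta p+Pf\big(\cdot,\Phi(p),\nabla\Phi(p)\big)$$
is of class $C^1$. It is solved by $Pu(t)$ for $u\in\Ac$. Its linearization along $Pu$ is solved by $Pw(t)$ whenever $w$ solves \eqref{lin} with $u=v$ and $w(0)\in E(u)$.

Next, apply Lemma \ref{ext} with $Z=\Rm^N$ and $\ell=0$. We obtain a $C^1$ vector field $W$ which vanishes on $P\Ac$, with $DW(Pu)=0$ on $PE(u)$. We require that, for $\gamma$ in a critical element, $DW(P\gamma)$ be the orthogonal projection onto $(PE(\gamma))^\perp$. Set $Y=V-\mu W$. The two statements just made about $V$ remain true for $Y$.

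Along $P\Gamma_i$, the bundle $PE(\gamma)$ is invariant. On it, the linearized flow of $Y$ is conjugate to that of \eqref{eq} on $F_\gamma$, which contains all the unstable and neutral directions. On the quotient $\Rm^N/PE(\gamma)$, it is the linearized flow of $V$ multiplied by $e^{-\mu t}$. For $\mu$ large, $P\Gamma_i$ is therefore hyperbolic with index $i(\Gamma_i)$.

The tangent spaces of $W^u(\Gamma_i)$ consist of solutions which are bounded in the past, so they lie in $E$. Hence $P$ immerses $W^u(\Gamma_i)$ in the unstable manifold of $P\Gamma_i$. The dimensions are equal and both sets are invariant, so $PW^u(\Gamma_i)$ is this unstable manifold.

An orbit from $\Gamma_i$ to $\Gamma_l$ is transverse if and only if the bounded complete solutions of the linearized equation form a space of dimension $\dim W^u(\Gamma_i)-i(\Gamma_l)$. The same criterion holds for $Y$. By the previous paragraph and \eqref{bilip}, $P$ is a bijection between the two spaces of bounded solutions. This proves Property 3).

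Finally, consider the negative orbits of $Y$ which stay in a neighbourhood $\mathcal N$ of $P\Ac$. Their $\alpha$-limit sets are chain transitive. As $\mathcal N$ shrinks, these sets can only accumulate on chain transitive subsets of $P\Ac$, that is, on the $P\Gamma_i$. Hyperbolic critical elements are isolated invariant sets. So, for $\mathcal N$ small, each of these orbits lies in the unstable manifold of some $P\Gamma_i$, hence in $P\Ac$. A compact invariant set which contains every negative orbit staying near it is asymptotically stable \cite{Co}. This proves Property 2). \hfill$\square$

\subsection{Proof of Corollary \ref{corgrad}}

The energy is a strict Lyapunov functional, so $f_0\in\Mm$. Every solution converges exponentially to an equilibrium. In \eqref{lin} we therefore have $b=0$ and $\int_0^\infty\|c_t\|_{L^\infty}dt<\infty$. We use the classical Dirichlet quotient (see \cite{AN}). For a solution $w\neq0$, the function $Q=\|w\|_{L^2}^{-2}\int(|\nabla w|^2-cw^2)$ satisfies
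$$Q'=-\frac{2\|(\Delta+c+Q)w\|^2_{L^2}+\int c_tw^2}{\|w\|_{L^2}^2}\leq\|c_t\|_{L^\infty}~,\qquad\frac d{dt}\log\|w\|_{L^2}=-Q~.$$
Thus $Q$ is bounded from above for $t\geq0$, and $w$ does not decay super-exponentially. So (N1) and (N2) hold, and Theorem \ref{thcrit} applies. \hfill$\square$

\section{Generic abundance of Floquet multipliers}

The linearization at an equilibrium always has infinitely many eigenvalues \cite{Ag}. We need the same property for periodic orbits. Multipliers are counted with their algebraic multiplicity.

\begin{prop}\label{floq}
Let $f\in\Mm$ be of class $C^\infty$, let $\gamma$ be a non-stationary periodic solution and let $M\in\Nm$. There exists $g\in C_c^\infty$, vanishing on the trace of $\gamma$, such that $\gamma$ has at least $M$ non-zero Floquet multipliers as a solution for $f+sg$, for all $s\in\Rm$ outside a discrete set.
\end{prop}

\begin{demo}
Let $p$ be the minimal period, let $w_t=Lw=\Delta w+b\cdot\nabla w+cw$ be the linearized equation, and let $\varphi=\gamma_t$, which is a $p$-periodic solution. We call {\sl admissible} a smooth $p$-periodic field $\omega(x,t)\in\Rm^{1+d}$, supported in a compact subset of $\Omega$, such that $\omega\cdot j_\varphi=0$. Let $\Pi_\omega$ be the period map on $L^2$ of
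\begin{equation}\label{pert}
w_t=Lw+\omega\cdot j_w~.
\end{equation}
The evolution operators of \eqref{pert} have non-negative kernels. They are of trace class, being products of arbitrarily many operators which map $L^2$ into $H^1_0$. Our aim is to make the trace of a power of $\Pi_\omega$ large while its spectral radius stays bounded.

\step{Step 1: A closed curve along which $\varphi$ is positive}
We show that there is a continuous curve $\xi:\Rm\to\Omega$, of period $qp$ for some integer $q\geq1$, with $\varphi(\xi(t),t)>0$ for all $t$.

The set $\{\varphi(\cdot,0)>0\}$ is not empty. Otherwise $\varphi\leq0$ by the maximum principle, and $\gamma$ would be constant. We say that a connected component $C'$ of this set {\sl precedes} a component $C$ if some curve $\xi:[0,p]\to\Omega$ goes from $C'$ to $C$ with $\varphi(\xi(t),t)>0$. A cycle for this relation yields the desired closed curve. Assume that there is no cycle.

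For a union $U$ of components, let $U^-$ be the union of their predecessors and let $\nu(U)=\sup_U\varphi(\cdot,0)$. We claim that
\begin{equation}\label{pred}
\nu(U)\leq C_0\,|U^-|^{1/2}\,\nu(U^-)~,
\end{equation}
with $C_0$ independent of $U$. Let $z\geq0$ solve $z_t=Lz$ with $z(0)=\varphi(0)\mathbf 1_{U^-}$. Let $\mathcal D\subset\Omega\times[0,p]$ be the set of points from which $U\times\{p\}$ can be reached by a curve, parametrized by time, inside $\{\varphi>0\}$. Suppose that $\psi=e^{-at}(\varphi-z)$, where $a>\sup c$, has a positive supremum on $\mathcal D$, and let $(x_0,t_0)$ be a limit of a maximizing sequence. Then $\varphi>0$ near $(x_0,t_0)$. If $t_0=0$, this forces $x_0\in U^-$, where $\psi=0$, which is absurd. If $t_0>0$, all the nearby points with $t<t_0$ belong to $\mathcal D$, so $0\leq\psi_t-\Delta\psi=(c-a)\psi<0$ at $(x_0,t_0)$, which is absurd too. Hence $\varphi\leq z$ on $\mathcal D$. The estimate $\|z(p)\|_{L^\infty}\leq C_0\|z(0)\|_{L^2}$ now gives \eqref{pred}.

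Choose $0<\eta<\max\varphi(\cdot,0)$ such that $G=\{0<\varphi(\cdot,0)<\eta\}$ satisfies $C_0|G|^{1/2}\leq\frac12$. Only finitely many components meet the compact set $\{\varphi(\cdot,0)\geq\eta\}$. As there is no cycle, one of them, say $U_0$, has none of them among its iterated predecessors. The sets $U_{n+1}=U_n^-$ are then contained in $G$, and \eqref{pred} gives $\nu(U_n)\geq2^n\nu(U_0)$. This contradicts the boundedness of $\varphi$.

We take $q$ minimal and we smooth the curve. By minimality, the points $\xi(t+kp)$, $0\leq k<q$, are distinct for every $t$. Fix $R>0$ such that the closed tubes of radius $R$ around these $q$ curves are disjoint and contained in $\{\varphi>0\}$.

\step{Step 2: An admissible field with many multipliers}
Let $\beta(x,t)\in\Rm^d$ be smooth, $p$-periodic and supported in the tubes. Then $\omega=(-\beta\cdot\nabla\varphi/\varphi,\beta)$ is admissible.

Fix a smooth $p$-periodic function $\Theta>0$ on $\overline\Omega\times\Rm$ which equals $\varphi$ in the tubes. Since $\omega\cdot j_\Theta=0$, the function $e^{C_1t}\Theta$ is a supersolution of \eqref{pert}, with $C_1$ independent of $\beta$. So all the multipliers of $\Pi_\omega$ have modulus at most $e^{C_1p}$.

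For $|y|<R$, the function $z(y,t)=(w/\varphi)(\xi(t)+y,t)$ satisfies
$$z_t=\Delta z+\big(b+2\nabla\varphi/\varphi+\xi'+\beta\big)\cdot\nabla z~.$$
Take $n$ disjoint closed balls $B_l\subset\{|y|<R\}$, with centers $y_l$. Choose $\beta$ so that this equation becomes
$$z_t=\Delta z-k\,(y-y_l)\cdot\nabla z\quad\text{in }B_l~.$$
With Dirichlet conditions on $B_l$, the operator on the right is self-adjoint for the weight $e^{-k|y-y_l|^2/2}$. Its first eigenvalue tends to $0$ as $k\to\infty$, as one sees by testing the Rayleigh quotient on a function equal to $1$ near $y_l$. For $k$ large, its semigroup at time $qp$ thus has trace at least $\frac12$.

Write $\Pi_\omega^q=AA'$, where $A'$ and $A$ are the evolution operators on the two halves of $[0,qp]$. Then $\operatorname{Tr}\Pi_\omega^q=\iint A(x,x')A'(x',x)\,dx\,dx'$. By the maximum principle, these kernels dominate those of the Dirichlet problem in each moving ball $\xi(t)+B_l$. The balls are disjoint, so $\operatorname{Tr}\Pi_\omega^q\geq n/2$. By Lidskii's theorem \cite{Si}, $\Pi_\omega$ has at least $\frac n2e^{-C_1qp}$ non-zero eigenvalues. This exceeds $M$ for large $n$.

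\step{Step 3: Realization by a small perturbation of $f$}
The good points of $\gamma$ form an open set of full measure. Let $0\leq\chi_i\leq1$ be smooth $p$-periodic functions, compactly supported in this set, which tend to $1$ almost everywhere. By Duhamel's formula and the compactness of the evolution operators from $L^2$ into $H^1_0$, $\Pi_{\chi_i\omega}$ tends to $\Pi_\omega$ in norm. So we may assume that $\omega$ is supported in the good set and that $\Pi_\omega$ still has $M$ non-zero eigenvalues. Lemma \ref{bump} and a partition of unity give $g\in C_c^\infty$ with $g\circ J_\gamma=0$ and $Dg\circ J_\gamma=\omega$. Then $\gamma$ is a solution for $f+sg$, with period map $\Pi_{s\omega}$.

The map $s\mapsto\Pi_{s\omega}$ is entire, with values in the trace class. Hence the coefficients of
$$\det(I-\zeta\Pi_{s\omega})=\prod_i\big(1-\zeta\mu_i(s)\big)=\sum_na_n(s)\zeta^n$$
are entire functions of $s$ (see \cite{Si}). There are at least $M$ non-zero multipliers $\mu_i(s)$ if and only if $a_n(s)\neq0$ for some $n\geq M$. This holds for $s=1$, and therefore for all $s$ outside a discrete set.
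\end{demo}

\begin{coro}\label{infinite}
The $C^\infty$ non-linearities whose periodic orbits all have infinitely many non-zero multipliers are dense in $\Mm$.
\end{coro}

\begin{demo}
The set $\Mm\cap C^\infty$ is dense in $\Mm$, and it is a Baire space for the Whitney $C^\infty$ topology. Having at least $M$ non-zero multipliers is an open condition on a hyperbolic periodic orbit. Applying Proposition \ref{floq} to the periodic orbits one after the other, we see that this condition holds for all of them on an open and dense set. We take the intersection over $M$.
\end{demo}

\section{Non-existence of super-exponential decay}

We now prove Theorem \ref{thdense}. It is enough to approximate a non-linearity $f$ given by Corollary \ref{infinite}.

\step{Step 1: A family of perturbations}
Consider the balls with rational center and radius whose closure lies in $(\Omega\times\Rm^{1+d})\setminus\Sigma$. Choose a sequence $(g_i)$ of smooth functions, each compactly supported in one of these balls, such that for every such ball $B$ the $g_i$ supported in $B$ are $C^2$-dense in $C_c^\infty(B)$. Set
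$$f_\theta=f+\sum_i\theta_i\,a_i\,g_i~,\qquad\theta\in[0,1]^\Nm~.$$
We take the $a_i>0$ so small that the series converges in $C^\infty$ on compact sets, and that all the $f_\theta$ lie in a prescribed small neighbourhood of $f$ in $\Mm$. The function $f_\theta-f$ is flat on $\Sigma$. So $f_\theta$ has the same critical elements as $f$, with the same linearizations. We shall show that $f_\theta$ satisfies (N1) and (N2) for almost every $\theta$, with respect to the product Lebesgue measure.

\step{Step 2: The exceptional parameters}
For $K\in\Nm$, let $Z_K(\theta)$ be the set of pairs $(u,y)$, with $u\in\Ac_{f_\theta}$, such that $y$ has a backward continuation $w$ by the linearized equation with $\|w(t)\|\leq e^{K|t|}$ for $t\leq0$. This set is compact. It is contained in its image by the $C^1$ map
$$(u,y)\mapsto\big(S_{f_\theta}(1)u,\ e^KDS_{f_\theta}(1)(u)\,y\big)~,$$
whose derivatives are compact, uniformly in $\theta$. By Ma\~n\'e's theorem (see \cite{Ma} and \cite[Theorem 2.5]{CLR}), $Z_K(\theta)$ has finite upper box dimension, with a bound independent of $\theta$. Since $\Ac_{f_\theta}\times\{0\}\subset Z_K(\theta)$, the same is true of $\Ac_{f_\theta}\times\Ac_{f_\theta}$. Fix an integer $M=M(K)$ larger than both bounds.

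Let $I\subset\Nm$ have $M$ elements. We write $\theta=\theta'+\theta_I$, where $\theta'$ vanishes on $I$ and $\theta_I\in[0,1]^I$. For fixed $\theta'$ and for $n\in\Nm$, consider the maps
\begin{align*}
h_n(u,v;\theta_I)&=S_{f_\theta}(n)u-S_{f_\theta}(n)v~,&&(u,v)\in\Ac_{f_{\theta'}}\times\Ac_{f_{\theta'}}~,\\
h_n(u,y;\theta_I)&=DS_{f_\theta}(n)(u)\,y~,&&(u,y)\in Z_K(\theta')~.
\end{align*}
The solutions of \eqref{eq} involved here stay in a bounded set. By Gronwall's lemma, both families satisfy the hypotheses of Lemma \ref{cover}, which gives null sets of values of $\theta_I$. As $\theta'$ varies, the resulting set of $\theta$ is the projection of a Borel set. So it is measurable, and it is null by Fubini's theorem. Let $\mathcal N$ be the union of these null sets over all $K$ and $I$.

In the rest of the proof, we assume that $f_\theta$ violates (N1) or (N2), and we show that $\theta\in\mathcal N$.

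\step{Step 3: Reduction to two cases}
Suppose that $u-v$ decays super-exponentially, with $u\neq v$. If $v=u(\cdot+\tau)$, then $u$ does not lie in a critical element. Summing the differences, we see that $u$ converges super-exponentially to a solution lying in a critical element, and we replace $v$ by this solution. Distinct critical elements are at a positive distance, so we reach the following case.
\begin{itemize}
\item[(A)] $u$ is a connecting orbit, $v$ lies on another orbit, and $u-v$ decays super-exponentially.
\end{itemize}
Suppose that (N2) fails for $(u,w)$. Then $u$ does not lie in a critical element. Indeed, for a large regular value, (c) and \eqref{mono} would give a positive lower bound on $\lambda_n$, $n\geq1$. If $w$ is a multiple of $u_t$, then $u$ converges super-exponentially to an equilibrium, and we are in Case (A). The remaining case is the following.
\begin{itemize}
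\item[(B)] $u$ is a connecting orbit, and $w$ is not a multiple of $u_t$, decays super-exponentially and is $O(e^{K|t|})$ as $t\to-\infty$, for some $K\in\Nm$.
\end{itemize}
In Case (A) we set $K=1$. In both cases we put $M=M(K)$.

\step{Step 4: The effect of a localized perturbation}
We choose a good point $(x_0,t_0)$ of $u$. In Case (A), we ask that $J_u(x_0,t_0)$ be outside the trace of $v$. In Case (B), we ask that $j_w$ and $\partial_tj_u$ be linearly independent at $(x_0,t_0)$. This is possible for the following reason. If they were dependent on an open set where $u_t\neq0$, we would have $w=\sigma u_t$ and $\nabla w=\sigma\nabla u_t$ there. This gives $\nabla\sigma=0$, and then $\sigma_t=0$ by the equation, which contradicts (L3).

Take a ball $B$ of Step 1 which contains $J_u(x_0,t_0)$ and is small enough for Lemma \ref{bump}. In Case (A), we take it disjoint from the trace of $v$. Fix an integer $t_-<t_0-1$. For $g\in C_c^\infty(B)$, replace $f_\theta$ by $f_\theta+sg$ and keep the data at time $t_-$ fixed. Let $y_g(t)$ be the derivative at $s=0$ of $u(t)-v(t)$ in Case (A), and of $w(t)$ in Case (B).

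Let $\partial_t-L$ be the linearization along $u$, and let $\zeta_g$ solve $(\partial_t-L)\zeta_g=g\circ J_u$ with $\zeta_g(t_-)=0$. In Case (A), $y_g=\zeta_g$. In Case (B), $y_g(t_-)=0$ and
\begin{equation}\label{var}
(\partial_t-L)y_g=(Dg\circ J_u)\cdot j_w+(D^2f_\theta\circ J_u)[j_{\zeta_g},j_w]~.
\end{equation}
For a small neighbourhood $O$ of $(x_0,t_0)$ and any $h\in C_c^\infty(O)$, we can choose $g$ such that
\begin{equation}\label{ideal}
(\partial_t-L)y_g=h~,\qquad\text{with }\zeta_g=0\text{ in Case (B)}.
\end{equation}
In Case (A) this is Lemma \ref{bump} 1). In Case (B) we use Lemma \ref{bump} 2), with a field $\omega$ such that $\omega\cdot\partial_tj_u=0$ and $\omega\cdot j_w=h$.

\step{Step 5: Many variations which decay only exponentially}
Let $\Gamma$ be the $\omega$-limit set of $u$. It has infinitely many eigenvalues or non-zero multipliers. So there is a regular value $K'$ for which $\dim F_\gamma\geq M$. Let $\Lambda$, $T$, $\varepsilon$ be the corresponding objects. Choose an integer $t_1>t_0+1$ such that $u(t)$ is within $\varepsilon$ of $\Gamma$ for $t\geq t_1$, and such that $\Lambda(u(t_1),y)\geq\frac12\|y\|$ for all $y\in F_\gamma$, for some $\gamma\in\Gamma$.

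By (L4), there are functions $g^1,\dots,g^M$ as in \eqref{ideal} for which the $y_{g^l}(t_1)$ are as close as we like to $M$ given independent vectors of $F_\gamma$. Hence, for some $c_0>0$,
$$\Lambda\Big(u(t_1),\sum_l\eta_l\,y_{g^l}(t_1)\Big)\geq2c_0|\eta|\quad\text{for all }\eta\in\Rm^M~.$$
Choose functions $g_{i_1},\dots,g_{i_M}$ of Step 1, supported in $B$ and $\delta$-close to $g^1,\dots,g^M$ in $C^2$. Set $y=\sum_l\eta_l\,y_{g_{i_l}}$. For $\delta$ small, we have $\Lambda(u(t_1),y(t_1))\geq c_0|\eta|$.

For $t\geq t_1$, the source term $(\partial_t-L)y$ is zero in Case (A). In Case (B), by \eqref{var} and \eqref{ideal}, its supremum norm is at most $C\delta|\eta|e^{Ct}\|w(t)\|$. Put $t_k=t_1+(k-1)T$ and $\lambda_k=e^{K't_k}\Lambda(u(t_k),y(t_k))$. By \eqref{mono} and Duhamel's formula,
$$\lambda_{k+1}\geq\lambda_k-\delta|\eta|\,e_k~,$$
where $e_k=0$ in Case (A) and $e_k=Ce^{(K'+C)t_k}\|w(t_k)\|$ in Case (B). The series $\sum e_k$ converges, because $w$ decays super-exponentially. For $\delta$ small, we get $\lambda_k\geq\frac12\lambda_1$ for all $k\geq1$. Therefore, for some $c_1>0$,
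\begin{equation}\label{lower}
\Big\|\sum_l\eta_l\,y_{g_{i_l}}(t_k)\Big\|\geq c_1e^{-K't_k}|\eta|\quad\text{for all }k\geq1,\ \eta\in\Rm^M~.
\end{equation}
In particular, the indices $i_l$ are distinct.

\step{Step 6: Conclusion}
Let $I=\{i_1,\dots,i_M\}$. The function $f_\theta-f_{\theta'}$ is supported in $B$. The trace of $u$ does not meet $B$ for $t\leq t_-$, and in Case (A) the trace of $v$ never does. So in Case (A), the point $z=(u(t_-),v(t_-))$ belongs to $\Ac_{f_{\theta'}}\times\Ac_{f_{\theta'}}$. In Case (B), after multiplying $w$ by a small constant, the point $z=(u(t_-),w(t_-))$ belongs to $Z_K(\theta')$.

In both cases, $h_n(z;\theta_I)$ decays super-exponentially. Its derivative with respect to $\theta_i$, $i\in I$, is $a_i\,y_{g_i}(t_-+n)$. By \eqref{lower}, $\theta_I$ lies in the exceptional set of Lemma \ref{cover}. Thus $\theta\in\mathcal N$, and Theorem \ref{thdense} is proved. \hfill$\square$

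\section*{Appendix}
\setcounter{section}{0}
\renewcommand{\thesection}{\Alph{section}}

\section{A covering lemma}

\begin{lemma}\label{cover}
Let $Z$ be a compact metric space whose upper box dimension is less than the integer $M$. Let $h_n:Z\times[0,1]^M\to X$, $n\geq1$, be Lipschitz in $z$ and of class $C^2$ in $\theta$, with Lipschitz constant and $C^2$ norm at most $e^{Cn}$. Consider the parameters $\theta$ for which there exist $z\in Z$ and $c\in\Nm$ such that\\
1) $h_n(z,\theta)$ decays super-exponentially as $n\to\infty$;\\
2) for infinitely many $n$, $\|D_\theta h_n(z,\theta)\eta\|\geq e^{-cn}|\eta|$ for all $\eta\in\Rm^M$.\\
These parameters form a null set.
\end{lemma}

\begin{demo}
Fix $c$, a number $D<M$ larger than the dimension of $Z$, and a large number $L$. Let $G_n$ be the set of $(z,\theta)$ at which $\|h_n\|\leq e^{-Ln}$ and the inequality in 2) holds. Cover $Z$ by $O(e^{(L+C)Dn})$ sets of diameter at most $e^{-(L+C)n}$. Cover $[0,1]^M$ by $O(e^{(c+C)Mn})$ cubes of diameter at most $e^{-(c+C)n}$. If two points $(z,\theta)$ and $(\tilde z,\tilde\theta)$ of $G_n$ lie in the same product cell, Taylor's formula gives
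$$e^{-cn}|\theta-\tilde\theta|\leq3e^{-Ln}+\tfrac12e^{Cn}|\theta-\tilde\theta|^2\leq3e^{-Ln}+\tfrac12e^{-cn}|\theta-\tilde\theta|~.$$
So $|\theta-\tilde\theta|\leq6e^{(c-L)n}$. The projection of $G_n$ to $[0,1]^M$ therefore has measure
$$O\Big(\exp\big[n\big((L+C)D+(2c+C-L)M\big)\big]\Big)~.$$
Since $D<M$, this is summable in $n$ when $L$ is large. A parameter as in the statement belongs to infinitely many of these projections. We conclude by the Borel-Cantelli lemma and a countable union over $c$.
\end{demo}

\end{document}
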